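\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Zamolodchikov Periodicity from the Laurent Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite recurrent exchange matrix is Zamolodchikov periodic when alternating mutation at its two color classes brings back the initial cluster.
Extending work of Keller and of Galashin and Pylyavskyy, Chin showed that these matrices correspond to pairs of commuting Cartan matrices of finite type, and that the period divides the sum of the two Coxeter numbers.
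We give a short proof of this theorem which treats all pairs at once, and whose only input from the theory of cluster algebras is the Laurent phenomenon.
We insert a parameter $q$ into the $T$-system, compute the lowest and highest power of $q$ in every variable, and find that $q$ disappears after half a period.
The $T$-system can therefore be solved at that time by setting $q=0$, where it is a recurrence for monomials.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Zamolodchikov periodicity}
Color the indices of a skew-symmetrizable integer matrix $B$ white and black.
The matrix is \emph{bipartite} if its nonzero entries only join indices of different colors.
Mutations at indices of one color then commute, and we write $\mu_\circ$ and $\mu_\bullet$ for the two products.
If each of them sends $B$ to $-B$, then $B$ is \emph{recurrent}.
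Applying $\mu_\circ$ and $\mu_\bullet$ in turn produces a recurrence for cluster variables called the \emph{$T$-system}, and $B$ is \emph{Zamolodchikov periodic} if this recurrence is periodic.

The name refers to a conjecture of Zamolodchikov \cite{Zam91} about a single Dynkin diagram, which was settled by Fomin--Zelevinsky \cite{FZ03}.
Keller \cite{Kel13} proved periodicity for products of two Dynkin diagrams by categorification, and Inoue--Iyama--Keller--Kuniba--Nakanishi \cite{IIKKN13} combined categorification with a tropical computation.
Galashin--Pylyavskyy \cite{GP19} found all Zamolodchikov periodic quivers.
Their proof runs through Stembridge's list \cite{Ste10} of commuting simply-laced Cartan matrices, using Keller's theorem, further arguments for the other infinite families, and a computer for the exceptional cases.
Chin \cite{Chi25} extended the list to all Cartan matrices of finite type, and reduced each new entry to a simply-laced one by folding and transposition.

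There is also a route that avoids these lists, and it is the earlier work closest to ours.
Nakanishi \cite[Proposition~3.2]{Nak11} showed that for a product of two simply-laced diagrams, the tropical coefficients follow one diagram in forward time and the other in backward time.
For commuting pairs, this behavior appears in the maximal green sequences of Bucher--Machacek--Runburg--Yeck--Zewde \cite[Theorem~5.3]{BMRYZ19} and Chin \cite[Proposition~3.1]{Chi26}.
Two such sequences imply periodicity; see Mizuno \cite[Proposition~2.7]{Miz23}.
That implication rests on the theorem that a seed is determined by its $C$-matrix.
This is obtained from categorification for quivers \cite{IIKKN13}, and in general \cite{CHL20} from the sign-coherence and positivity theorems of Gross--Hacking--Keel--Kontsevich \cite{GHKK18}.

\subsection{The main theorem}
A bipartite matrix $B$ splits, according to the signs of its entries, into two nonnegative matrices $\Gamma$ and $\Delta$; see \eqref{eq:split}.
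The pair is an \emph{admissible Dynkin biagram} if $2I-\Gamma$ and $2I-\Delta$ are commuting Cartan matrices of finite type.
We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem~1.1]{Chi25}}]
\label{mainThm}
Fix a coloring of $[n]=\{1,\dots,n\}$.
The map $B\mapsto(\Gamma,\Delta)$ is a bijection from Zamolodchikov periodic matrices to admissible Dynkin biagrams.
If such a matrix $B$ is connected, then the components of $\Gamma$ have a common Coxeter number $h_\Gamma$, those of $\Delta$ have a common Coxeter number $h_\Delta$, and the period divides $h_\Gamma+h_\Delta$.
\end{theorem}

\begin{remark}
Connectedness only serves to define $h_\Gamma$ and $h_\Delta$.
In general the $T$-system splits over the connected components of $B$, and its period is the least common multiple of their periods.
The explicit list of admissible Dynkin biagrams is a separate result of \cite{Ste10,Chi25}, which we neither use nor reprove.
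\end{remark}

We quote only the Laurent phenomenon and the classical linear algebra in Theorem~\ref{classical}.
The proof has no cases, and it does not use folding, categorification, sign-coherence, positivity of Laurent coefficients, or any known instance of periodicity.

The idea is to multiply the two terms of each exchange relation by powers of a parameter $q$, chosen so that all variables remain finite sums of monomials.
No negative power of $q$ ever occurs.
The highest power of $q$ obeys a scalar recurrence, which is solved by a product of two polynomials whose coefficients are sines.
This explicit solution vanishes after $h_\Gamma+h_\Delta$ steps.
The cluster at that time is therefore the same at $q=1$, where we have the $T$-system, as at $q=0$, where only one term of each relation survives.
The half-periodicity theorem of \cite{Chi26} is obtained along the way.

The new step is the choice of the deformation together with the degree formula, Lemma~\ref{degreeLem}, which takes the place of the theorem on $C$-matrices.
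The two phases seen at $q=0$ are Nakanishi's factorization property mentioned above.
The common dominant eigenvector comes from \cite{Ste10,Chi25}.
Recognizing a Laurent monomial by its extreme degrees is a device of \cite[Section~6]{GP19}, where it is applied to each initial variable after tropical periodicity has been established.
For the converse we use a growth estimate in the spirit of \cite{GP17}.

Section~\ref{prelims} fixes notation and states the results that we quote.
Section~\ref{cartan} contains the linear algebra of commuting Cartan matrices.
Section~\ref{ZP} proves the two directions of Theorem~\ref{mainThm}.

\section{Preliminaries}
\label{prelims}
\subsection{Cluster algebras}
Write $[r]_+=\max(r,0)$.
An $n\times n$ integer matrix $B=(b_{ij})$ is \emph{skew-symmetrizable} if $CB$ is skew-symmetric for some diagonal matrix $C$ with positive diagonal entries.

We take coefficients in the semifield $\mathbb{P}=\{q^r\mid r\in\mathbb{R}\}$ of formal powers of $q$, with $q^rq^s=q^{r+s}$ and $q^r\oplus q^s=q^{\min(r,s)}$.
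A \emph{seed} consists of a cluster $\boldsymbol{x}=(x_1,\dots,x_n)$, coefficients $(q^{r_1},\dots,q^{r_n})$, and a skew-symmetrizable matrix $B$.
In this semifield, the \emph{mutation} $\mu_k$ of \cite[Definition~2.4]{FZ07} takes the following form.
It replaces $x_k$ by $x_k'$, keeps the other cluster variables, and changes the coefficients, according to
\begin{gather}
x_kx_k'=q^{[r_k]_+}\prod_j x_j^{[b_{jk}]_+}+q^{[-r_k]_+}\prod_j x_j^{[-b_{jk}]_+},\label{eq:mutX}\\
r_k'=-r_k,\qquad r_j'=r_j+[r_k]_+[b_{kj}]_+-[-r_k]_+[-b_{kj}]_+\quad (j\neq k).\label{eq:mutR}
\end{gather}
It negates row $k$ and column $k$ of $B$, and adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to every other entry $b_{ij}$.
If $b_{kl}=0$ and $l\neq k$, then $\mu_k$ changes neither $r_l$ nor row and column $l$ of $B$.
So the effects of the individual mutations in $\mu_\circ$ or $\mu_\bullet$ can all be computed from the same seed.

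Let $R=\mathbb{ZP}[x_1^{\pm1},\dots,x_n^{\pm1}]$.
Its elements are the finite sums $\sum_r f_rq^r$, where the exponents $r$ are real and $f_r\in\mathbb{Z}[x_1^{\pm1},\dots,x_n^{\pm1}]$.
The next theorem holds over an arbitrary semifield; we state it for $\mathbb{P}$.

\begin{theorem}[Laurent phenomenon; {\cite[Theorem~3.1]{FZ02}, \cite[Theorem~3.5]{FZ07}}]
\label{laurent}
Every cluster variable obtained by mutations from a seed with cluster $\boldsymbol{x}$ belongs to $R$.
\end{theorem}

The \emph{lowest term} of a nonzero element of $R$ is the nonzero summand $f_rq^r$ with $r$ least, and its \emph{degree} $\deg_q$ is the greatest $r$ with $f_r\neq0$.
Under multiplication, lowest terms multiply and degrees add.

\subsection{$T$-systems and Zamolodchikov periodicity}
We follow the conventions of \cite{Chi25}.
Put $\eta_k=0$ if $k$ is white and $\eta_k=1$ if $k$ is black.
For a bipartite skew-symmetrizable matrix $B$, define
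\begin{equation}
\label{eq:split}
\Gamma_{ij}=[(-1)^{\eta_i}b_{ij}]_+,\qquad \Delta_{ij}=[-(-1)^{\eta_i}b_{ij}]_+.
\end{equation}
The supports of $\Gamma$ and $\Delta$ are symmetric and disjoint, and $B$ is recovered by
\begin{equation}
\label{eq:unsplit}
b_{ij}=(-1)^{\eta_i}(\Gamma_{ij}-\Delta_{ij}).
\end{equation}

For $t\in\mathbb{Z}$, let $K_t$ be the color class $\{k\mid t+\eta_k\text{ is odd}\}$.
The \emph{$T$-system} of a bipartite recurrent matrix $B$ consists of the rational functions $T_k(t)\in\mathbb{Q}(\boldsymbol{x})$, for $t+\eta_k$ even, determined by $T_k(\eta_k)=x_k$ and
\begin{equation}
\label{eq:T}
T_k(t+1)T_k(t-1)=\prod_i T_i(t)^{\Gamma_{ik}}+\prod_j T_j(t)^{\Delta_{jk}}\qquad(k\in K_t).
\end{equation}
The recurrence involves no subtraction, so each $T_k(t)$ takes positive values at positive points.
In particular it is nonzero.

\begin{definition}
A bipartite recurrent matrix is \emph{Zamolodchikov periodic} if some integer $p>0$ satisfies $T_k(t+2p)=T_k(t)$ for all $k$ and $t$.
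The least such $p$ is the \emph{period}; it divides all the others.
\end{definition}

\subsection{Dynkin biagrams}
Components of a matrix always refer to the graph of its nonzero entries.
Cartan matrices may have several components, and an isolated index is a component of type $A_1$, with Coxeter number $2$.

\begin{definition}
A \emph{Dynkin biagram} is a pair $(\Gamma,\Delta)$ of $n\times n$ matrices with disjoint supports, whose nonzero entries join indices of different colors, such that $2I-\Gamma$ and $2I-\Delta$ are Cartan matrices of finite type.
It is \emph{admissible} if $\Gamma\Delta=\Delta\Gamma$, and \emph{connected} if $\Gamma+\Delta$ is connected.
\end{definition}

\begin{theorem}
\label{classical}
Let $\Lambda$ be a connected nonnegative integer matrix with zero diagonal and symmetric support.
\begin{itemize}
\item[(a)] \textup{(Perron--Frobenius)}
The spectral radius of $\Lambda$ is an eigenvalue, and its left and right eigenspaces are lines spanned by positive vectors, called \emph{dominant eigenvectors}.
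No other eigenvalue has a positive eigenvector.
\item[(b)] \textup{(Vinberg; see \cite[Chapter~4]{Kac90})}
If $(2I-\Lambda)u$ is positive for some positive vector $u$, then $2I-\Lambda$ is a Cartan matrix of finite type.
\item[(c)] \textup{(\cite{Cox51,BLM89})}
Suppose that $2I-\Lambda$ is a Cartan matrix of finite type with Coxeter number $h$.
Then $E\Lambda$ is symmetric for some positive diagonal matrix $E$.
The eigenvalues of $\Lambda$ have the form $2\cos(m\pi/h)$ with $m\in\{1,\dots,h-1\}$, and $m=1$ occurs.
\end{itemize}
\end{theorem}

\section{Commuting Cartan matrices and admissible Dynkin biagrams}
\label{cartan}
The facts in this section are known or routine; compare \cite{Ste10,GP19,Chi25}.
We prove them so that nothing depends on the lists of biagrams.

\subsection{Recurrence and commutation}
\begin{lemma}
\label{recurrentLem}
A bipartite skew-symmetrizable matrix $B$ is recurrent if and only if $\Gamma\Delta=\Delta\Gamma$.
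\end{lemma}
\begin{proof}
The mutation $\mu_\circ$ negates every entry with a white index.
For black $i$ and $j$, it replaces $b_{ij}=0$ by
\[
\sum_k\big([b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+\big)=(\Delta\Gamma-\Gamma\Delta)_{ij}.
\]
So $\mu_\circ(B)=-B$ exactly when the commutator vanishes on pairs of black indices.
Likewise, $\mu_\bullet(B)=-B$ exactly when it vanishes on pairs of white indices.
On pairs of different colors, both $\Gamma\Delta$ and $\Delta\Gamma$ are zero.
\end{proof}

\subsection{The common dominant eigenvector}
\begin{lemma}
\label{eigenLem}
Let $(\Gamma,\Delta)$ be a connected admissible Dynkin biagram.
\begin{itemize}
\item[(a)] All components of $\Gamma$ have the same Coxeter number $h_\Gamma$, and all components of $\Delta$ have the same Coxeter number $h_\Delta$.
There is a positive row vector $v$ such that
\[
v\Gamma=\lambda_\Gamma v,\quad v\Delta=\lambda_\Delta v,\qquad\text{where}\quad \lambda_\Gamma=2\cos\frac{\pi}{h_\Gamma},\quad \lambda_\Delta=2\cos\frac{\pi}{h_\Delta}.
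\]
\item[(b)] There is a positive diagonal matrix $C$ such that both $C\Gamma$ and $C\Delta$ are symmetric.
Consequently, the matrix $B$ defined by \eqref{eq:unsplit} is skew-symmetrizable and recurrent.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v$ and $u$ be left and right dominant eigenvectors of $\Gamma+\Delta$.
Since $\Gamma$ commutes with $\Gamma+\Delta$, it preserves the lines they span.
So on each component $\Lambda$ of $\Gamma$, the vectors $v$ and $u$ restrict to positive, hence dominant, eigenvectors $v_\Lambda$ and $u_\Lambda$.
All components thus have the same spectral radius, which determines their Coxeter number by Theorem~\ref{classical}(c).
The same holds for $\Delta$, proving (a).

Put $C=\operatorname{diag}(v_i/u_i)$.
If $E$ is positive diagonal and $E\Lambda$ is symmetric, then $(Eu_\Lambda)^\top$ is a positive left eigenvector of $\Lambda$, so it is proportional to $v_\Lambda$.
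Hence $C$ is proportional to $E$ on this component.
It follows that $C\Gamma$ is symmetric, and similarly so is $C\Delta$.
Then $CB$ is skew-symmetric, and Lemma~\ref{recurrentLem} applies.
\end{proof}

\subsection{The linear recurrence}
Define the Chebyshev polynomials $\phi_t\in\mathbb{Z}[\xi]$ by $\phi_0=0$, $\phi_1=1$ and $\phi_{t+1}+\phi_{t-1}=\xi\phi_t$.
Then $\phi_t(2\cos\theta)=\sin(t\theta)/\sin\theta$, and every power of $\xi$ in $\phi_t$ has the parity of $t-1$.
The next lemma is a matrix form of the familiar expression of the longest element of a Weyl group through a bipartite Coxeter element.

\begin{lemma}
\label{linearLem}
Let $(\Gamma,\Delta)$ be a connected admissible Dynkin biagram, and let $h=h_\Gamma$.
Then $P_\Gamma\coloneqq\phi_{h-1}(\Gamma)$ is a permutation matrix with $P_\Gamma^2=I$.
If matrices $G(0),\dots,G(h+1)$ satisfy $G(t+1)+G(t-1)=G(t)\Gamma$ for $1\le t\le h$, then
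\[
G(h)=-G(0)P_\Gamma,\qquad G(h+1)=-G(1)P_\Gamma.
\]
The same statements hold with $\Delta$ in place of $\Gamma$.
\end{lemma}
\begin{proof}
Write $P=P_\Gamma$.
The matrix $\Gamma$ is diagonalizable because $C\Gamma$ is symmetric.
At an eigenvalue $2\cos(m\pi/h)$, the polynomials $\phi_h$ and $\phi_{h-1}$ take the values $0$ and $(-1)^{m+1}$.
Therefore
\[
\phi_h(\Gamma)=0,\qquad \phi_{h+1}(\Gamma)=-P,\qquad P^2=I,\qquad vP=v.
\]
By induction, $G(t)=G(1)\phi_t(\Gamma)-G(0)\phi_{t-1}(\Gamma)$ for $1\le t\le h+1$, which gives the two formulas.

Since $P$ is an integer polynomial in $\Gamma$, it has integer entries and $CP$ is symmetric.
So $P_{ij}P_{ji}$ is a positive integer whenever $P_{ij}\neq0$.
The identity $\sum_jP_{ij}P_{ji}=1$ now shows that each row and column of $P$ has a single nonzero entry, equal to $\pm1$.
All signs are positive because $vP=v$.
\end{proof}

\section{Classification of Zamolodchikov periodic cluster algebras}
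\label{ZP}
Theorem~\ref{mainThm} will follow from two propositions.
The first is the half-periodicity statement of \cite[Theorem~1.1]{Chi26}, proved here directly from admissibility.

\begin{proposition}
\label{halfProp}
Let $(\Gamma,\Delta)$ be a connected admissible Dynkin biagram, and put $N=h_\Gamma+h_\Delta$.
There is a permutation $\sigma$ of $[n]$ with $\sigma^2=\mathrm{id}$ such that
\[
T_k(t+N)=T_{\sigma(k)}(t)\qquad\text{whenever $t+N+\eta_k$ is even.}
\]
\end{proposition}

\begin{proposition}
\label{converseProp}
If $B$ is Zamolodchikov periodic, then $(\Gamma,\Delta)$ is an admissible Dynkin biagram.
\end{proposition}

In Sections~\ref{deformation}--\ref{forward}, we fix $(\Gamma,\Delta)$ and $N$ as in Proposition~\ref{halfProp}, and take $v$ and $B$ from Lemma~\ref{eigenLem}.

\subsection{A deformation of the $T$-system}
\label{deformation}
Define a polynomial $S_\Gamma$ and numbers $a_\Gamma(t)$, for $t\in\mathbb{Z}$, by
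\[
S_\Gamma(z)=\sum_{t=1}^{h_\Gamma-1}\frac{\sin(t\pi/h_\Gamma)}{\sin(\pi/h_\Gamma)}\,z^t,\qquad \sum_t a_\Gamma(t)z^t=(1+z)S_\Gamma(z).
\]
Thus $a_\Gamma(t)>0$ for $1\le t\le h_\Gamma$ and $a_\Gamma(t)=0$ otherwise, with $a_\Gamma(1)=a_\Gamma(h_\Gamma)=1$.
The three-term recurrence for sines says that
\begin{equation}
\label{eq:sine}
(z+z^{-1}-\lambda_\Gamma)\,S_\Gamma(z)=1+z^{h_\Gamma}.
\end{equation}
Define $S_\Delta$ and $a_\Delta$ in the same way.

\begin{lemma}
\label{deformLem}
There are nonzero elements $X_k(t)\in R$, for $0\le t\le N+1$ and $t+\eta_k$ even, such that $X_k(\eta_k)=x_k$ and
\begin{equation}
\label{eq:X}
X_k(t+1)X_k(t-1)=q^{v_ka_\Delta(t-h_\Gamma)}\prod_iX_i(t)^{\Gamma_{ik}}+q^{v_ka_\Gamma(t)}\prod_jX_j(t)^{\Delta_{jk}}
\end{equation}
for all $1\le t\le N$ and $k\in K_t$.
\end{lemma}
\begin{proof}
Let $y(0),y(1),\dots,y(N+1)$ be the sequence
\[
-1,\quad a_\Gamma(1),\dots,a_\Gamma(h_\Gamma),\quad -a_\Delta(1),\dots,-a_\Delta(h_\Delta),\quad 1.
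\]
We claim that
\begin{equation}
\label{eq:y}
y(t+1)+y(t-1)=\lambda_\Gamma[y(t)]_+-\lambda_\Delta[-y(t)]_+\qquad(1\le t\le N).
\end{equation}
Multiplying \eqref{eq:sine} by $1+z$ shows that $a_\Gamma(t+1)+a_\Gamma(t-1)-\lambda_\Gamma a_\Gamma(t)$ equals $1$ for $t\in\{1,h_\Gamma\}$ and $0$ for $1<t<h_\Gamma$.
Since $y(0)=y(h_\Gamma+1)=-1$, this gives \eqref{eq:y} for $t\le h_\Gamma$.
The same computation for $\Delta$, with $y(h_\Gamma)=y(N+1)=1$, gives it for $t>h_\Gamma$.

Start from the seed with cluster $\boldsymbol{x}$, coefficients $(q^{v_1},\dots,q^{v_n})$ and matrix $B$.
At step $t=1,\dots,N$, mutate at all indices of $K_t$, and call the new cluster variables $X_k(t+1)$.
They lie in $R$ by Theorem~\ref{laurent}.
Since $B$ is recurrent, the matrix just before step $t$ is $(-1)^{t-1}B$.
For $k\in K_t$, its $(k,j)$ entry is $\Gamma_{kj}-\Delta_{kj}$ and its $(j,k)$ entry is $\Delta_{jk}-\Gamma_{jk}$.
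We show by induction that the exponents of the coefficients at that moment are
\[
r_k=v_k\,y(t)\quad(k\in K_t),\qquad r_j=-v_j\,y(t-1)\quad(j\notin K_t).
\]
This holds for $t=1$.
By \eqref{eq:mutR}, step $t$ turns $r_k$ into $-v_ky(t)$, and turns $r_j$ into
\[
-v_jy(t-1)+[y(t)]_+\sum_kv_k\Gamma_{kj}-[-y(t)]_+\sum_kv_k\Delta_{kj}.
\]
By Lemma~\ref{eigenLem}(a) and \eqref{eq:y}, this equals $v_jy(t+1)$, as required.
Finally, $[y(t)]_+=a_\Gamma(t)$ and $[-y(t)]_+=a_\Delta(t-h_\Gamma)$ for $1\le t\le N$, so the exchange relation \eqref{eq:mutX} at step $t$ is \eqref{eq:X}.
\end{proof}

\begin{example}
Let $B=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, with $1$ white and $2$ black.
Then $\Gamma$ has type $A_2$ and $\Delta=0$, so $h_\Gamma=3$, $h_\Delta=2$, and we may take $v=(1,1)$.
Here $S_\Gamma=z+z^2$ and $S_\Delta=z$.
The nonzero values of $a_\Gamma$ are $1,2,1$, and those of $a_\Delta$ are $1,1$.
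Table~\ref{table:A2} lists the solution of \eqref{eq:X}.
The parameter is absent at times $N=5$ and $N+1=6$, and the degrees are the coefficients of $(1+z)S_\Gamma S_\Delta=z^2+2z^3+z^4$.
\end{example}

\begin{table}[h]
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$t$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\\hline
$X_1(t)$ & $x_1$ & & $\dfrac{x_2+q}{x_1}$ & & $\dfrac{1+qx_1}{x_2}$ & & $x_2$\\[1mm]\hline
$X_2(t)$ & & $x_2$ & & $\dfrac{x_2+q+q^2x_1}{x_1x_2}$ & & $x_1$ & \\[1mm]\hline
$\deg_q$ & $0$ & $0$ & $1$ & $2$ & $1$ & $0$ & $0$\\\hline
\end{tabular}
\medskip
\caption{The deformed $T$-system of type $A_2$.}
\label{table:A2}
\end{table}

\subsection{The lowest and highest powers of $q$}
Let $M_k(t)$ be the Laurent monomials in $\boldsymbol{x}$ defined by setting $q=0$ in \eqref{eq:X}.
That is, $M_k(\eta_k)=x_k$, and for $k\in K_t$,
\begin{equation}
\label{eq:M}
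M_k(t+1)M_k(t-1)=\begin{cases}
\prod_iM_i(t)^{\Gamma_{ik}}&\text{if }1\le t\le h_\Gamma,\\[1mm]
\prod_jM_j(t)^{\Delta_{jk}}&\text{if }h_\Gamma<t\le N.
\end{cases}
\end{equation}

\begin{lemma}
\label{lowLem}
For $0\le t\le N+1$, the lowest term of $X_k(t)$ is $M_k(t)q^0$.
\end{lemma}
\begin{proof}
This holds for $t=0,1$; assume it up to time $t\le N$.
Of the two exponents of $q$ displayed in \eqref{eq:X}, one is zero and the other is positive.
The first is zero if $t\le h_\Gamma$, and the second is zero if $t>h_\Gamma$.
So the lowest term of the right side of \eqref{eq:X} is the right side of \eqref{eq:M}.
Since lowest terms multiply, the claim follows at time $t+1$.
\end{proof}

The next lemma is the heart of the proof.
Define real numbers $d(t)$ by
\begin{equation}
\label{eq:d}
\sum_td(t)z^t=(1+z)\,S_\Gamma(z)\,S_\Delta(z).
\end{equation}

\begin{lemma}
\label{degreeLem}
For $0\le t\le N+1$, we have $\deg_qX_k(t)=v_k\,d(t)$.
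In particular, $\deg_qX_k(t)=0$ for $t\in\{N,N+1\}$.
\end{lemma}
\begin{proof}
The product \eqref{eq:d} only involves $z^2,\dots,z^{N-1}$.
This gives the formula for $t=0,1$, and shows that the second statement follows from the first.

By \eqref{eq:sine}, multiplying \eqref{eq:d} by $z+z^{-1}-\lambda_\Gamma$ gives $(1+z^{h_\Gamma})\sum_ta_\Delta(t)z^t$, and the same is true with $\Gamma$ and $\Delta$ exchanged.
Comparing coefficients of $z^t$, we obtain
\begin{align*}
a_\Delta(t-h_\Gamma)+\lambda_\Gamma d(t)&=d(t+1)+d(t-1)-a_\Delta(t),\\
a_\Gamma(t)+\lambda_\Delta d(t)&=d(t+1)+d(t-1)-a_\Gamma(t-h_\Delta).
\end{align*}
Assume the formula up to time $t$, where $1\le t\le N$.
Since $v\Gamma=\lambda_\Gamma v$ and $v\Delta=\lambda_\Delta v$, the degrees of the two summands in \eqref{eq:X} are $v_k$ times the two left sides above.
One of the numbers $a_\Delta(t)$ and $a_\Gamma(t-h_\Delta)$ is zero, and the other is positive.
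So the two summands have different degrees, and the larger is $v_k\big(d(t+1)+d(t-1)\big)$.
Subtracting $\deg_qX_k(t-1)=v_kd(t-1)$ gives the formula at time $t+1$.
\end{proof}

\subsection{Admissible Dynkin biagram $\implies$ periodicity}
\label{forward}
\begin{proof}[Proof of Proposition~\ref{halfProp}]
For $t\in\{N,N+1\}$, the element $X_k(t)$ is a finite sum $\sum_rf_rq^r$ whose lowest and highest exponents are both $0$, by Lemmas~\ref{lowLem} and~\ref{degreeLem}.
Hence it equals its lowest term $M_k(t)$.
The ring homomorphism on $R$ that fixes the $x_i$ and sends every $q^r$ to $1$ turns \eqref{eq:X} into \eqref{eq:T}, so by induction it sends each $X_k(t)$ to $T_k(t)$.
Therefore
\begin{equation}
\label{eq:TM}
T_k(t)=M_k(t)\qquad\text{for }t\in\{N,N+1\}.
\end{equation}

It remains to identify these monomials.
Let $G(t)$ be the $n\times n$ matrix whose column $k$ is the exponent vector of $M_k(t)$ if $t+\eta_k$ is even, and is zero otherwise.
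By \eqref{eq:M}, the sum $G(t+1)+G(t-1)$ equals $G(t)\Gamma$ for $1\le t\le h_\Gamma$, and equals $G(t)\Delta$ for $h_\Gamma<t\le N$.
(In the columns outside $K_t$, both sides are zero.)
Applying Lemma~\ref{linearLem} first to $\Gamma$ and then to $\Delta$ gives
\begin{equation}
\label{eq:G}
G(N)=G(0)P_\Gamma P_\Delta,\qquad G(N+1)=G(1)P_\Gamma P_\Delta.
\end{equation}

Define $\sigma$ by $P_\Gamma P_\Delta e_k=e_{\sigma(k)}$, where the $e_k$ are the standard basis vectors.
The matrices $P_\Gamma$ and $P_\Delta$ are polynomials in the commuting matrices $\Gamma$ and $\Delta$, and each squares to $I$.
So $\sigma^2=\mathrm{id}$, and $\sigma$ is an automorphism of both $\Gamma$ and $\Delta$.
Every monomial $\Gamma^i\Delta^j$ in $\phi_{h_\Gamma-1}(\Gamma)\phi_{h_\Delta-1}(\Delta)$ has $i+j\equiv N\pmod 2$, and hence $\eta_{\sigma(k)}\equiv\eta_k+N\pmod 2$.

It follows that the two families $T_k(t+N)$ and $T_{\sigma(k)}(t)$ are defined for the same pairs $(k,t)$, and that both satisfy the recurrence in \eqref{eq:T}.
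By \eqref{eq:TM} and \eqref{eq:G}, they agree for $t=0$ and $t=1$.
They therefore agree for all $t\in\mathbb{Z}$.
\end{proof}

\subsection{Periodicity $\implies$ admissible Dynkin biagram}
\begin{proof}[Proof of Proposition~\ref{converseProp}]
The matrices $\Gamma$ and $\Delta$ commute by Lemma~\ref{recurrentLem}.
Consider a component of $\Gamma$, with spectral radius $\lambda$.
Extend its right dominant eigenvector by zeros to a vector $u$, so that $\Gamma u=\lambda u$.
By Theorem~\ref{classical}(b), the component is of finite type if $\lambda<2$.
Suppose instead that $\lambda\ge2$.
Then the component is not a single index, so it contains indices of both colors.

Evaluate the $T$-system at $x_1=\dots=x_n=1$, and put
\[
s(t)=\sum_{k\notin K_t}u_k\log T_k(t).
\]
Dropping the second summand of \eqref{eq:T} gives, for $k\in K_t$,
\[
\log T_k(t+1)+\log T_k(t-1)>\sum_i\Gamma_{ik}\log T_i(t).
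\]
Multiply by $u_k$ and sum over $k\in K_t$.
At least one of these weights is positive, so
\[
s(t+1)+s(t-1)>\lambda s(t).
\]
Whenever $s(t)\ge s(t-1)\ge0$, this yields $s(t+1)>2s(t)-s(t-1)\ge s(t)$.
Since $s(0)=s(1)=0$, the sequence $s(1),s(2),\dots$ is strictly increasing, which contradicts periodicity.
Thus every component of $\Gamma$ is of finite type.
Dropping the first summand instead proves the same for $\Delta$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{mainThm}]
The map $B\mapsto(\Gamma,\Delta)$ is injective by \eqref{eq:unsplit}, and it sends Zamolodchikov periodic matrices to admissible Dynkin biagrams by Proposition~\ref{converseProp}.

Conversely, let $(\Gamma,\Delta)$ be an admissible Dynkin biagram, and define $B$ by \eqref{eq:unsplit}.
Since the supports of $\Gamma$ and $\Delta$ are disjoint, \eqref{eq:split} recovers the pair.
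Suppose first that the biagram is connected.
By Lemma~\ref{eigenLem}, the numbers $h_\Gamma$ and $h_\Delta$ are well defined, and $B$ is skew-symmetrizable and recurrent.
Applying Proposition~\ref{halfProp} twice gives
\[
T_k\big(t+2(h_\Gamma+h_\Delta)\big)=T_k(t).
\]
So $B$ is Zamolodchikov periodic, and its period divides $h_\Gamma+h_\Delta$.
In general, $B$ is a direct sum of such matrices, one for each connected component of the biagram, and so it is again Zamolodchikov periodic.
\end{proof}

\end{document}
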